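\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite-state reduction of metastable Markov chains\\ with optimal relative error}
\author{Claude}
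\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study Markov chains on $\R^d$ which perturb a map with $N$ stable fixed points by noise of small intensity $\sigma$. Berglund proved that a time-diluted trace of such a chain is described by an $N$-state Markov chain, up to an additive error which is uniform in time. Under the same assumptions, we prove a multiplicative estimate, without time dilution. After $n$ steps from a well of depth $H_i$, the probability of occupying any well, however small it is, is reproduced with relative error at most $\e^{\eta/\sigma^2}(n^{-1}+\e^{-H_i/\sigma^2})$, where $\eta>0$ is arbitrary. Both terms are optimal. The estimate extends to the chain in its original time, under a confinement condition. It follows from a non-asymptotic theorem which requires neither reversibility nor a large-deviation principle.
\end{abstract}

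\noindent{\small{\it } \\
2020 {\it Mathematical Subject Classification.} 60J05, 37H05 (primary), 60J10, 60J35 (secondary).}

\section{Introduction and informal statement of results}

A weakly perturbed dynamical system with several attractors jumps between them on exponentially long timescales. Two standard examples in discrete time are the noisy iteration
\begin{equation}\label{eq:map}
X_{n+1}=\Pi(X_n)+\sigma\xi_{n+1}
\end{equation}
and the random Poincar\'e map of a stochastic differential equation with several stable periodic orbits~\cite{BB}. Let $B_1,\dots,B_N$ be small neighbourhoods of the stable fixed points of $\Pi$, which we call wells. Let $(Z_n)$ be the trace process, which records the successive visits of $(X_n)$ to their union. A transition from $B_i$ to $B_j$ has probability roughly $\e^{-H(i,j)/\sigma^2}$, where $H$ is the quasipotential. We write
\[
H_i=\min_{j\ne i}H(i,j)\;,\qquad H_0=\min_{1\le i\le N}H_i
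\]
for the depth of the $i$th well and for the smallest depth.

Berglund~\cite[Thm.~3.3]{Ber} proved the following reduction theorem. If $\sigma^2\log m(\sigma)\to\theta$ for a small $\theta>0$, there is a Markov chain $(Y_n)$ on $\{1,\dots,N\}$ such that, for $x\in B_i$ and all $n\ge1$,
\begin{equation}\label{eq:old}
\bigl|\fP^x\{Z_{nm(\sigma)}\in B_j\}-\fP^i\{Y_n=j\}\bigr|
\le C\bigl(\e^{-(\widehat H_{\min}-\eta)/\sigma^2}+\varrho^{nm(\sigma)}\bigr)\;.
\end{equation}
Here $H_0-(N-1)\theta\le\widehat H_{\min}\le H_0$, and the term involving $\varrho<1$ is negligible.

This estimate cannot resolve probabilities below $\e^{-H_0/\sigma^2}$. These include the probability of an early escape from a deep well, and the equilibrium weight of a rarely visited well. Moreover, one shallow well anywhere in the system degrades \eqref{eq:old} for all starting points.

\paragraph*{Main results.}
We keep the assumptions of~\cite{Ber}, and obtain sharp asymptotics for all these probabilities in terms of a finite chain.

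\begin{theorem}[Theorem~\ref{thm:main} and Proposition~\ref{prop:optimal}]
There is a stochastic $N\times N$ matrix $P$ such that, for all $i,j$, all $x\in B_i$ and all $n\ge1$,
\[
\biggl|\frac{\fP^x\{Z_n\in B_j\}}{(P^n)_{ij}}-1\biggr|
\le\e^{\eta/\sigma^2}\Bigl(\frac1n+\e^{-H_i/\sigma^2}\Bigr)\;.
\]
Here $\eta>0$ is arbitrary, and the wells and $\sigma$ are small enough. There are maps \eqref{eq:map} with Gaussian noise for which no approximation depending only on $(i,j,n,\sigma)$ improves either term on the exponential scale.
\end{theorem}

In particular, the additive error is at most $\e^{-(H_i-\eta)/\sigma^2}$, which involves only the depth of the starting well. We also prove the following.

\begin{enumerate}
\item The matrix of one-step transition probabilities from the quasistationary distributions satisfies the same estimate, with $H_0$ in place of $H_i$ (Theorem~\ref{thm:qsd}). A relative error $\eps$ in its off-diagonal entries changes an $n$-step probability $p$ by a relative amount $O(\eps(1+\log p^{-1}))$, uniformly in $n$ (Proposition~\ref{prop:perturb}).
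\item The trace process can be replaced by $(X_n)$ itself, under a confinement condition (Theorem~\ref{thm:real}).
\item A non-asymptotic version holds on any measurable space, for kernels satisfying a Doeblin condition in each well (Theorem~\ref{thm:abstract}).
\end{enumerate}

The main new tool is a Harnack inequality in time for finite Markov chains, whose constants depend only on the number of states. It bounds the time differences of each transition probability in terms of that same probability.

\paragraph*{Related results.}
Finite chains have been used to describe metastability since the work of Freidlin and Wentzell~\cite{FW}. Convergence to such a chain on a given timescale is proved, for instance, by Beltr\'an and Landim~\cite{BL}, by Landim, Loulakis and Mourragui~\cite{LLM}, and for random maps by Marcondes and Vaienti~\cite{MV}. Quantitative bounds for reduced models, in norm or in relative entropy, are given in~\cite{SNS,HS,FL}. These results do not give the relative accuracy of exponentially small probabilities at all times.

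For finite chains, entrywise relative perturbation bounds are well known for invariant measures and hitting distributions~\cite{FW,OC,SV,TVW}. Xue and Ye~\cite{XY} obtained such bounds for matrix exponentials, with a condition number that grows with time.

The closest works are~\cite{Ber} and~\cite{BB}. We take from them the setting, the quasistationary transition matrix, and the idea of using spectral projections of the indicators of the wells as a basis. The splitting of the kernel in Section~\ref{ssec:slow} is the classical one of~\cite{Num}. Formula~\eqref{eq:Phat}, which uses two lag times, is related to the estimators of N\"uske et al.~\cite{Nus}.

\paragraph*{Structure of the paper.}
Section~\ref{sec:setup} recalls the assumptions and the estimates we import from~\cite{Ber}. The results are stated in Section~\ref{sec:results}, and examples and optimality are discussed in Section~\ref{sec:applic}. Section~\ref{sec:finite} deals with finite matrices, Section~\ref{sec:abstract} with the non-asymptotic theorem, and Section~\ref{sec:noise} with the small-noise limit. The appendix proves the lower bound.

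\section{Set-up and assumptions}\label{sec:setup}

Let $\X_0\subset\R^d$ be open and connected, and let $(X_n)$ be a Markov chain on $\X_0$ with kernel $K_\sigma$. For a Borel set $E$, let $\tau_E$ and $\tau_E^+$ be the first times $n\ge0$ and $n\ge1$ at which $X_n\in E$, and let $\tau_E^{+,n}$ be the $n$th return time. A function $g(\sigma)\ge1$ is \emph{subexponential} if $\sigma^2\log g(\sigma)\to0$ as $\sigma\to0$. The four assumptions below are those of~\cite[Sect.~2]{Ber}.

\subsection{Deterministic limit, large deviations and recurrence}

\paragraph*{Assumption DET.}
The map $\Pi:\X_0\to\X_0$ is $\mathcal C^2$ and sends a bounded, open, connected set $\X$ into itself. Its limit sets in $\X$ are linearly stable fixed points $x_1^\star,\dots,x_N^\star$, with $N\ge2$, and finitely many linearly unstable fixed points.

\paragraph*{Assumption LDP.}
The measures $K_\sigma(x,\cdot)$ obey a large-deviation principle with speed $\sigma^{-2}$ and good rate function $I(x,y)$. This function vanishes exactly when $y=\Pi(x)$, and is continuous at $(x^\star,x^\star)$ for each fixed point $x^\star$.

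\paragraph*{Assumption REC.}
For $\sigma>0$, the chain is positive Harris recurrent, each $K_\sigma^n$ has a density which is continuous and positive in $\X$, and $\sup_{x\in\X}\E^x[\tau_\X^+]<\infty$.

\medskip
Let $B_i$ be disjoint closed neighbourhoods of the $x_i^\star$, independent of $\sigma$, of diameter at most $\delta$, and mapped by $\Pi$ into their own interiors. Put $\cM=\bigcup_iB_i$. The quasipotential $H(i,j)$ is the infimum of $\sum_kI(x_{k-1},x_k)$ over finite sequences from $x_i^\star$ to $x_j^\star$. It satisfies the triangle inequality, $H(i,i)=0$, and $0<H(i,j)<\infty$ for $i\neq j$.

\subsection{Trace process, QSDs and uniform positivity}

For $X_0\in\cM$, the trace process is given by $Z_0=X_0$ and $Z_n=X_{\tau_\cM^{+,n}}$. We denote its kernel by $K^0$, and the restriction of $K^0$ to $B_i\times B_i$ by $\mathring K_i$. The quasistationary distribution (QSD) $\pi_i$ is the probability measure on $B_i$ with $\pi_i\mathring K_i=\lambda_i\pi_i$, where $\lambda_i$ is the principal eigenvalue~\cite[Sect.~2.5]{Ber}.

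\paragraph*{Assumption POS.}
There are $L\in(1,2)$ and a subexponential integer $n_0(\sigma)$ such that the density of $\mathring K_i^{n_0}$ satisfies $\mathring k_i^{n_0}(x,y)\le L\,\mathring k_i^{n_0}(x',y)$ for all $i$ and all $x,x',y\in B_i$.

\subsection{Known estimates and notation}

Given $\eta>0$, the phrase \emph{for small $\delta$ and $\sigma$} means: there is $\delta_0>0$ such that, for any choice of wells with $\delta\le\delta_0$, the statement holds for all sufficiently small $\sigma$.

\begin{proposition}[Berglund]\label{prop:known}
Let $\eta>0$. For small $\delta$ and $\sigma$, all $i\ne j$ and all $x\in B_i$,
\begin{gather}
\e^{-(H(i,j)+\eta)/\sigma^2}\le K^0(x,B_j)\le\e^{-(H(i,j)-\eta)/\sigma^2}\;,\label{eq:ldp}\\
K_\sigma(x,\X_0\setminus B_i)\le\e^{-\kappa/\sigma^2}\;,\label{eq:stay}
\end{gather}
where $\kappa>0$ depends on the wells. Moreover, $\sup_{x\in\X}\E^x[\tau_\cM^+]$ is subexponential.
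\end{proposition}

See~\cite[Prop.~2.2 and Sect.~6.1]{Ber} for \eqref{eq:ldp}, which combined with~\cite[Lem.~5.1]{Ber} gives \eqref{eq:stay}. The last claim is shown in the proof of~\cite[Prop.~2.4]{Ber}; it holds for fixed wells because $\tau^+_\cM$ decreases when $\cM$ grows. Apart from the existence of densities and QSDs, the proofs of the results of Section~\ref{sec:results} use only Proposition~\ref{prop:known} and Assumption POS.

The symbol $\|\cdot\|$ denotes the total mass of $|\mu|$ for a signed measure or row vector $\mu$, and the operator norm on bounded functions for a kernel or matrix. Inequalities and absolute values of matrices are entrywise, and a scalar in such an inequality stands for a constant matrix. We write $M^n_{ij}$ for $(M^n)_{ij}$.

\section{Main results}\label{sec:results}

Theorems~\ref{thm:main}, \ref{thm:qsd} and~\ref{thm:real} are stated under Assumptions DET, LDP, REC and POS.

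\begin{theorem}[Reduction with relative error]\label{thm:main}
Let $\eta>0$. For small $\delta$ and $\sigma$, there is a stochastic matrix $P$ such that, for all $i,j$, all $x\in B_i$ and all $n\ge1$,
\begin{align}
\bigl|\sigma^2\log P_{ij}+H(i,j)\bigr|&\le\eta\;,\label{eq:Pldp}\\
\biggl|\frac{\fP^x\{Z_n\in B_j\}}{P^n_{ij}}-1\biggr|&\le\e^{\eta/\sigma^2}\Bigl(\frac1n+\e^{-H_i/\sigma^2}\Bigr)\;,\label{eq:rel}\\
\bigl|\fP^x\{Z_n\in B_j\}-P^n_{ij}\bigr|&\le\e^{-(H_i-\eta)/\sigma^2}\;.\label{eq:add}
\end{align}
Furthermore, there is $t_\star=O(n_0(\sigma)\sigma^{-12})$ such that, for all $n\ge t_\star$,
\begin{equation}\label{eq:relqsd}
\biggl|\frac{\fP^{\pi_i}\{Z_n\in B_j\}}{P^n_{ij}}-1\biggr|\le t_\star\Bigl(\frac1n+8(1-\lambda_i)\Bigr)\;.
\end{equation}
With $G_n(i,j)=\fP^{\pi_i}\{Z_n\in B_j\}$ and suitable integers $a\le m\le t_\star$, one can take for $P$ the matrix
\begin{equation}\label{eq:Phat}
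\widehat P=\id+\frac1m\bigl(G_a^{-1}G_{a+m}-\id\bigr)\;.
\end{equation}
\end{theorem}

Since \eqref{eq:rel} is multiplicative and uniform in $x\in B_i$, the Markov property extends it to the joint law of the wells occupied at several times, with one error factor per time increment. The chain constructed in~\cite{Ber} also satisfies \eqref{eq:rel}, for every $\theta>0$; see Remark~\ref{rem:source}.

Next we consider the matrix of one-step probabilities
\[
P^\star_{ij}=\fP^{\pi_i}\{Z_1\in B_j\}\;.
\]

\begin{theorem}[Reduction with quasistationary rates]\label{thm:qsd}
Let $\eta>0$. For small $\delta$ and $\sigma$, all $i,j$, all $x\in B_i$ and all $n\ge1$,
\[
\biggl|\frac{\fP^x\{Z_n\in B_j\}}{(P^\star)^n_{ij}}-1\biggr|\le\e^{\eta/\sigma^2}\Bigl(\frac1n+\e^{-H_0/\sigma^2}\Bigr)\;.
\]
\end{theorem}

In practice $P^\star$ is known only approximately. The resulting errors do not accumulate in time.

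\begin{proposition}[Entrywise stability of finite chains]\label{prop:perturb}
There are $c,C>0$, depending only on $N$, with the following property. Let $M,M'$ be stochastic $N\times N$ matrices with $\|M-\id\|\le c$ and $|M'_{kl}-M_{kl}|\le\eps M_{kl}$ for $k\ne l$. Let $n,i,j$ be such that $M^n_{ij}>0$, and put $A=1-\log M^n_{ij}$. If $A\eps\le c$, then
\[
\bigl|(M')^n_{ij}-M^n_{ij}\bigr|\le CA\eps\,M^n_{ij}\;.
\]
\end{proposition}

The factor $A$ is necessary, as one sees from a two-state absorbing chain with $M^n_{11}=(1-q)^n$. For $M=P^\star$ we have $A=O(\sigma^{-2})$ for all $n\ge1$. Thus knowing the rates up to a factor $1+o(\sigma^2)$ determines all entries of all powers of $P^\star$ up to a factor $1+o(1)$.

To remove the time change, we have to assign points outside $\cM$ to wells.

\begin{theorem}[Reduction in the original time]\label{thm:real}
Let $E$ be a Borel set with $\cM\subset E\subset\X_0$, and let $D_1,\dots,D_N$ be a Borel partition of $\X_0$. Both may depend on $\sigma$ and on the wells. Assume that, for a subexponential function $g$,
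\begin{equation}\label{eq:cells}
\E^y[\tau^+_\cM]\le g(\sigma)\quad\text{and}\quad
\fP^y\{X_{\tau_\cM}\in B_j\}\ge\frac1{g(\sigma)}\qquad\forall j,\ \forall y\in D_j\cap E\;.
\end{equation}
Let $\eta>0$. For small $\delta$ and $\sigma$, there is a stochastic matrix $P$ for which \eqref{eq:Pldp}--\eqref{eq:add} hold with $\fP^x\{X_{\tau_E^{+,n}}\in D_j\}$ in place of $\fP^x\{Z_n\in B_j\}$. If in addition
\begin{equation}\label{eq:tight}
\lim_{\sigma\to0}\sigma^2\log\sup_{x\in\cM}\sup_{n\ge0}\fP^x\{X_n\notin E\}=-\infty\;,
\end{equation}
then they also hold for $\fP^x\{X_n\in D_j\}$.
\end{theorem}

Condition \eqref{eq:cells} can always be met with $E=\X$: use Proposition~\ref{prop:known}, and assign each point to the well it is most likely to reach first.

All these reductions rest on the following statement, in which there is no small parameter.

\begin{theorem}[Non-asymptotic reduction]\label{thm:abstract}
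For each $N\ge2$ there is a constant $C_0$ with the following property. Let $K$ be a Markov kernel on a measurable space partitioned into measurable sets $D_1,\dots,D_N$. Let $\nu_i$ be probability measures with $\nu_i(D_i)=1$, and put $G_n(i,j)=\nu_iK^n(D_j)$. Let $T\ge1$ be an integer, $\beta\in(0,1)$, $A\ge1$ and
\[
t_\star=C_0T(A/\beta)^6\;.
\]
Assume that for all $i,j$:
\begin{itemize}
\item[\rm(a)] $K^T(x,\cdot)\ge\beta\nu_i$ for all $x\in D_i$;
\item[\rm(b)] $\beta G_T(i,j)\ge\e^{-A}$;
\item[\rm(c)] $\|\nu_iK-\nu_i\|\le1/t_\star$.
\end{itemize}
Then there are integers $2T\le a\le m\le t_\star$ and a stochastic matrix $P$ such that
\begin{equation}\label{eq:Pbounds}
\tfrac{\beta}{16}\,G_a(i,j)\le mP_{ij}\le4G_{a+m}(i,j)\qquad(i\ne j)\;,
\end{equation}
and the following holds. Let $\mu$ be any initial law, $v_l=\mu K^a(D_l)$, and $n\ge t_\star$. Then for all $j$,
\begin{equation}\label{eq:abs1}
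\biggl|\frac{\mu K^n(D_j)}{(vP^n)_j}-1\biggr|\le\frac{t_\star}n\;.
\end{equation}
If $v_l\le\Lambda G_a(i,l)$ for some $i$, some $\Lambda\ge1$ and all $l\ne i$, then
\begin{equation}\label{eq:abs2}
\biggl|\frac{\mu K^n(D_j)}{P^n_{ij}}-1\biggr|\le\Lambda t_\star\Bigl(\frac1n+q_i\Bigr)\;,\qquad q_i=1-P_{ii}\;.
\end{equation}
Finally, the matrix $\widehat P$ defined by \eqref{eq:Phat} is stochastic, satisfies $|\widehat P-P|\le\frac12P$, and \eqref{eq:abs2} also holds with $\widehat P^n_{ij}$ in the denominator.
\end{theorem}

We have not optimised the exponent $6$, nor the dependence of $C_0$ on $N$.

\section{Applications}\label{sec:applic}

\subsection{Iterated maps and random Poincar\'e maps}

Consider \eqref{eq:map} on $\R^d$, with independent, identically distributed, centred, non-degenerate Gaussian $\xi_n$. Suppose that $|\Pi(x)|\le r|x|+b$ with $r<1$, and that Assumption DET holds with $\X$ a sufficiently large ball. By~\cite[Sect.~4.1]{Ber}, the other three assumptions hold, with $n_0=O(\log\sigma^{-1})$. Hence the reduced chain \eqref{eq:Phat} is determined by the law of the trace process up to a time polynomial in $\sigma^{-1}$.

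Both parts of Theorem~\ref{thm:real} apply, with $E=\{|x|\le\sigma^{-1}\}$. Indeed, $\E^x|X_1|\le|x|-1$ outside $\X$, so that $\E^x[\tau_\X]\le|x|$. With Proposition~\ref{prop:known}, this gives the first bound in \eqref{eq:cells}. For $X_0\in\cM$ we have $|X_n|\le C+\sigma\sum_{k<n}r^k|\xi_{n-k}|$. By Jensen's inequality the sum has Gaussian tails, uniformly in $n$. Thus $\fP^x\{X_n\notin E\}\le C\e^{-c/\sigma^4}$, which gives \eqref{eq:tight}.

For random Poincar\'e maps of elliptic diffusions, conditions ensuring the four assumptions are given in~\cite[Sect.~4.2]{Ber}. There too $n_0=O(\log\sigma^{-1})$. Theorems~\ref{thm:main} and~\ref{thm:qsd} apply, as does the first part of Theorem~\ref{thm:real} with $E=\X$.

\subsection{Optimality of the error}

Take $d=1$ and standard normal $\xi_n$ in \eqref{eq:map}. Let $\Pi$ be odd, bounded, strictly increasing and $\mathcal C^2$, with finitely many fixed points, all hyperbolic. Assume that $N\ge3$ and that $x_i^\star=0$ is stable. Let the wells be intervals of length $\delta$ centred at the stable fixed points. Denote by $\cM_+$ the union of the wells contained in $(0,\infty)$, and set
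\[
H'=\min\{H(k,l):B_k\subset\cM_+,\ B_l\not\subset\cM_+\}\;.
\]

\begin{proposition}[Lower bound]\label{prop:optimal}
Let $\eta>0$. For small $\delta$ and $\sigma$, all $1\le n\le\e^{(H'-\eta)/\sigma^2}$ and all positive numbers $p_1,\dots,p_N$,
\begin{align*}
\max_j\sup_{x\in B_i}\biggl|\frac{\fP^x\{Z_n\in B_j\}}{p_j}-1\biggr|&\ge\e^{-\eta/\sigma^2}\Bigl(\frac1n+\e^{-H_i/\sigma^2}\Bigr)\;,\\
\max_j\sup_{x\in B_i}\bigl|\fP^x\{Z_n\in B_j\}-p_j\bigr|&\ge\e^{-(H_i+\eta)/\sigma^2}\;.
\end{align*}
\end{proposition}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

The ratio $H'/H_i$ can be arbitrarily large, so this range of $n$ includes regimes dominated by either term. Indeed, suppose that the only fixed points in $[-2,2]$ are $0$ and $\pm1$. A jump from $0$ to just beyond $1$ shows that $H_i\le\frac12$. A path from $\cM_+$ to a well outside $\cM_+$ must jump from $[2,\infty)$ to $(-\infty,2)$, so that $H'\ge\frac12(\Pi(2)-2)^2$, and $\Pi(2)$ can be as large as we like.

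\section{Proof of Proposition~\ref{prop:perturb}}\label{sec:finite}

In this section and the next, $c$ and $C$ denote positive constants depending only on $N$, whose values may change. For later use, we work with matrices that need only become stochastic after taking powers. Put $p=N!$ and $\alpha=\frac\pi2-\frac\pi{2N}$. Fix $\rho>0$ with $\rho\le\frac12\cos^2\alpha$ and $(1+\rho)^{2p}\le\frac32$, and let
\[
\Sigma=\{1-r\e^{\mathrm i\varphi}:0\le r\le\rho,\ |\varphi|\le\alpha\}\;.
\]

\begin{definition}
Let $m\ge1$. A real $N\times N$ matrix $M$ is \emph{$m$-admissible} if $M^n$ is stochastic for all $n\ge m$, and $\|M^n-\id\|\le\rho$ for $0\le n\le m$.
\end{definition}

\begin{lemma}\label{lem:sector}
The spectrum of an $m$-admissible matrix lies in $\Sigma$.
\end{lemma}
\begin{proof}
By a theorem of Dmitriev and Dynkin~\cite{DD}, every eigenvalue $\zeta\ne1$ of a stochastic $N\times N$ matrix satisfies $|\arg(1-\zeta)|\le\frac\pi2-\frac\pi N$. Let $\lambda\ne1$ be an eigenvalue of an $m$-admissible matrix. Then $|\lambda^n-1|\le\rho$ for $n\le m$. Hence $\sum_{n<m}\lambda^n$ is nonzero, and its argument is at most $\arcsin\rho\le\frac{\pi}{2N}$ in absolute value. Now use $1-\lambda^m=(1-\lambda)\sum_{n<m}\lambda^n$.
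\end{proof}

\subsection{A Harnack inequality in time}

\begin{lemma}\label{lem:harnack}
There is $C_1=C_1(N)\ge3$ such that the following holds. Let $M$ be $m$-admissible, $A\ge1$, and let $h\ge m$ and $n\ge C_1Ah$ be integers. Then
\begin{align}
M^{n+s}&\le C(1+s/n)^CM^n&&\text{for all }s\ge0\;,\label{eq:fwd}\\
M^{n-s}&\le CM^n+\e^{-A}&&\text{for }0\le s\le2h\;.\label{eq:bwd}
\end{align}
\end{lemma}
\begin{proof}
We first prove two inequalities for an arbitrary stochastic matrix $S$. With $R_0=N^2p$, the first is
\begin{equation}\label{eq:delete}
S^{R_0+p}\le N^{R_0+p}S^{R_0}\;.
\end{equation}
Take a path of length $R_0+p$, and cut its first $R_0$ steps into $Np$ blocks of $N$ steps. Each block contains a loop of length between $1$ and $N$, so some length $\ell$ occurs in at least $p$ blocks. Deleting $p/\ell$ of these loops leaves a path of length $R_0$, with the same endpoints and at least the same weight. There are at most $N^{R_0+p}$ paths between two given states, whence \eqref{eq:delete}.

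The second inequality is, for all $R\ge1$,
\begin{equation}\label{eq:insert}
S^R\le N^pS^{R+p}+(1-N^{-N})^{\lfloor R/N\rfloor}\;.
\end{equation}
Choose a map $f$ with $S_{k,f(k)}\ge1/N$ for all $k$, and let $\tau$ be the hitting time of the set of periodic points of $f$ by the chain $(Y_n)$ with matrix $S$. Since $f^N(k)$ is always periodic, the last term in \eqref{eq:insert} bounds $\fP^i\{\tau>R\}$. If $k$ is periodic, then $f^p(k)=k$ and $S^p_{kk}\ge N^{-p}$. Therefore
\[
S^{R+p}_{ij}\ge\sum_{t\le R}\sum_k\fP^i\{\tau=t,Y_t=k\}S^p_{kk}S^{R-t}_{kj}\ge N^{-p}\,\fP^i\{\tau\le R,Y_R=j\}\;,
\]
which proves \eqref{eq:insert}.

Now let $s\ge0$. Put $u=m+\lceil s/p\rceil\le m+s$, $r=pu-s\in[m,2pm]$ and $S=M^u$. The matrix $M^r$ is stochastic, and $\|M^r-\id\|\le(1+\rho)^{2p}-1\le\frac12$. If $n\ge(R_0+1)(m+s)$, then $M^{n-R_0u}$ is stochastic, and \eqref{eq:delete} gives
\[
M^{n+s}\le2M^{n+s+r}=2M^{n-R_0u}S^{R_0+p}\le CM^n\;.
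\]
For large $C_1$ this covers all $s\le n/(2R_0+2)$, and \eqref{eq:fwd} follows by iteration.

For \eqref{eq:bwd}, choose $R\le CA$ such that the last term in \eqref{eq:insert} is at most $\e^{-A}$. As $u\le3h$, we have $n-s-Ru\ge m$ when $C_1$ is large. Multiplying \eqref{eq:insert} on the left by the stochastic matrix $M^{n-s-Ru}$ gives $M^{n-s}\le N^pM^{n+r}+\e^{-A}$. We conclude with \eqref{eq:fwd}.
\end{proof}

\subsection{Powers as polynomials in the resolvent}

\begin{lemma}\label{lem:interp}
Let $M$ be a square matrix of size at most $2N$ with spectrum in $\Sigma$. Let $1\le h\le t\le2h$ be integers, $r\in\{0,1,2\}$, and
\begin{equation}\label{eq:J}
J=\bigl(\id+h(\id-M)\bigr)^{-1}\;.
\end{equation}
Then $h^r(M-\id)^rM^t=\sum_{k=0}^{2N-1}c_kJ^k$, with coefficients satisfying $|c_k|\le C$.
\end{lemma}
\begin{proof}
The left-hand side equals $\phi(J)$, where $\phi(w)=F(z)$, $z=w^{-1}-1$ and $F(z)=(-z)^r(1-z/h)^t$. Let $\Omega$ be the convex hull of the spectrum of $J$. We claim that $\phi$ and its first $2N$ derivatives are bounded by $C$ on $\Omega$.

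The eigenvalues of $J$ satisfy $|\arg w|\le\alpha$ and $|w|\ge1/(1+\rho h)$. Hence $\operatorname{Re}w\ge\cos\alpha/(1+\rho h)$ on $\Omega$. The M\"obius map $z\mapsto1/(1+z)$ sends the closed sector $|\arg z|\le\alpha$, together with $\infty$, onto an intersection of two discs, which is convex. So for $w\in\Omega$,
\[
|\arg z|\le\alpha\qquad\text{and}\qquad|z|\le|1+z|\le(1+\rho h)/\cos\alpha\;.
\]
If $|z|\ge2/\cos\alpha$, this forces $\rho h\ge1$, and thus $|z|/h\le2\rho/\cos\alpha\le\cos\alpha$. Then $|1-z/h|^2\le1-|z|\cos\alpha/h$. If $|z|<2/\cos\alpha$, we use $(1+|z|/h)^t\le\e^{2|z|}$ instead. In both cases, $|F^{(k)}(z)|\le C\e^{-c|z|}$ for $k\le2N$. The claim follows, because $\dd/\dd w=-(1+z)^2\,\dd/\dd z$.

Now $\phi(J)=Q(J)$, where $Q$ is the Hermite interpolation polynomial of $\phi$ at the eigenvalues of $J$, counted with algebraic multiplicity. By the Hermite--Genocchi formula~\cite{Hig}, the divided differences of order $k$ are bounded by $\sup_\Omega|\phi^{(k)}|/k!$. The nodes lie in the unit disc, so Newton's formula shows that the coefficients of $Q$ are bounded by $C$.
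\end{proof}

\begin{corollary}\label{cor:diff}
Under the hypotheses of Lemma~\ref{lem:harnack}, we have $0\le M^nJ^k\le CM^n$ for $0\le k<2N$, and
\begin{equation}\label{eq:diff}
\bigl|(M-\id)^rM^{n'}\bigr|\le Ch^{-r}\bigl(M^n+\e^{-A}\bigr)\qquad\text{for }|n'-n|\le h,\ r=1,2\;.
\end{equation}
\end{corollary}
\begin{proof}
We have $J=\sum_{s\ge0}\frac1{1+h}(\frac h{1+h})^sM^s$. Thus $J^k=\E[M^{\zeta_k}]$, where $\zeta_k$ is a sum of $k$ independent geometric variables of mean $h$. Each moment of $\zeta_k/n$ is bounded in terms of $N$ and its order, so the first claim follows from \eqref{eq:fwd}. Using also \eqref{eq:bwd}, we get $0\le M^{n'-h}J^k\le C(M^n+\e^{-A})$. Lemma~\ref{lem:interp} with $t=h$ then gives \eqref{eq:diff}.
\end{proof}

\subsection{Comparison of two matrices}

The next lemma converts an entrywise comparison of resolvents into an entrywise comparison of powers.

\begin{lemma}\label{lem:compare}
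Let $M$ be $1$-admissible, and let $M'$ be a real $N\times N$ matrix with spectrum in $\Sigma$. Let $A\ge1$, $R=\lceil4C_1A\rceil$, $n\ge R$ and $h=\lfloor n/R\rfloor$, and define $J$ by \eqref{eq:J}. If
\begin{equation}\label{eq:hyp}
hJ\,\bigl|(M'-M)J\bigr|\le\eps J
\end{equation}
with $\eps\le1/(2A)$, then $|(M')^n-M^n|\le CA\eps\,(M^n+\e^{-A})$.
\end{lemma}
\begin{proof}
Let $J'$ be the matrix \eqref{eq:J} for $M'$. In the expansion $J'=\sum_{k\ge0}J(h(M'-M)J)^k$, the $k$th term is bounded in absolute value by $\eps^kJ$. Hence $|J'-J|\le2\eps J$, and $|(J')^k-J^k|\le C\eps J^k$ for $k<2N$. Applying Lemma~\ref{lem:interp} to the block diagonal matrix $M\oplus M'$, we obtain
\[
|(M')^t-M^t|\le C\eps\bar J\quad\text{for }t\in\{h,h+1\}\;,\qquad\bar J=\frac1{2N}\sum_{k<2N}J^k\;.
\]
The matrix $\bar J$ is stochastic and commutes with $M$. Write $n=t_1+\dots+t_R$ with $t_l\in\{h,h+1\}$, and put $t_V=\sum_{l\in V}t_l$. Expanding the product of the $(M')^{t_l}$ gives
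\[
|(M')^n-M^n|\le\sum_{\emptyset\ne V\subset\{1,\dots,R\}}(C\eps)^{|V|}M^{n-t_V}\bar J^{|V|}\;.
\]
We claim that $M^{n-t_V}\bar J^k\le C^k(M^n+\e^{-A})$, where $k=|V|$. If $k\ge A$, this holds because the left-hand side is at most $1\le\e^k\e^{-A}$. If $k<A$, then $n-t_V\ge n/2\ge C_1Ah$. In that case, $k$ applications of Corollary~\ref{cor:diff} remove the factor $\bar J^k$, and $k$ applications of \eqref{eq:bwd} bring the time from $n-t_V$ to $n$.

The sum is therefore at most $((1+C\eps)^R-1)(M^n+\e^{-A})$, and $R\eps\le CA\eps\le C$.
\end{proof}

To check \eqref{eq:hyp}, we use the matrix-forest theorem~\cite{CA}. For stochastic $M$, give each arc $l\to k$ with $l\ne k$ the weight $x_{lk}=hM_{lk}$. The theorem states that $J_{ij}=f_{ij}/f$, where $f$ is the total weight of spanning forests directed towards their roots, and $f_{ij}$ is the weight of those in which the root of $i$ is $j$. Both are polynomials with nonnegative coefficients, of degree at most one in each weight. Hence $|x_{lk}\,\partial J_{ij}/\partial x_{lk}|\le J_{ij}$, that is,
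\begin{equation}\label{eq:forest}
hJ_{il}M_{lk}\,|J_{kj}-J_{lj}|\le J_{ij}\qquad(k\ne l)\;.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:perturb}]
For small $c$, both matrices are $1$-admissible. For any vector $u$ we have $|((M'-M)u)_l|\le\eps\sum_{k\ne l}M_{lk}|u_k-u_l|$. By \eqref{eq:forest}, condition \eqref{eq:hyp} holds with $N^2\eps$ in place of $\eps$. Since $\e^{-A}\le M^n_{ij}$, Lemma~\ref{lem:compare} gives the result for $n\ge R$. For $n<R$, it follows from $(1-\eps)M\le M'\le(1+\eps)M$, which also holds on the diagonal because $M_{ll}\ge\frac12$.
\end{proof}

\section{Proof of Theorem~\ref{thm:abstract}}\label{sec:abstract}

The constants $c,C$ do not depend on $C_0$, which is chosen last. For a vector $u$ and a bounded measurable function $f$, put
\[
\Phi u=\sum_ju_j\one_{D_j}\;,\qquad\cN f=(\nu_1(f),\dots,\nu_N(f))\;.
\]
Then $\cN\Phi=\id$ and $G_n=\cN K^n\Phi$. Hypotheses (a)--(c) give
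\begin{equation}\label{eq:basic}
K^T\ge\beta\Phi\cN\;,\qquad K^n\Phi\ge\e^{-A}\ \ (n\ge2T)\;,\qquad\|\cN K^n-\cN\|\le n/t_\star\;.
\end{equation}

\subsection{The slow matrix}\label{ssec:slow}

Write $K^T=\beta\Phi\cN+U$, where $U\ge0$ has total mass $1-\beta$. The operator $F=\beta\sum_{k\ge0}U^k\Phi$ has norm $1$. From the identity
\[
K^{rT}=U^r+\beta\sum_{k<r}U^k\Phi\cN K^{(r-1-k)T}
\]
we get $\|K^{rT}-F\cN\|\le2(1-\beta)^r+rT/t_\star$. Given a small absolute constant $\gamma$, this bound is at most $\gamma$ for $r=\lceil C/\beta\rceil$ and large $C_0$. Then $\|\cN F-\id\|\le2\gamma$, so $\cP_0=F(\cN F)^{-1}\cN$ is a projection of rank $N$ with $\|K^{rT}-\cP_0\|=O(\gamma)$.

The resolvent $z^{-1}(\id-\cP_0)+(z-1)^{-1}\cP_0$ of $\cP_0$ is bounded by an absolute constant outside the discs $|z|<\frac13$ and $|z-1|<\frac13$. For small $\gamma$, a Neumann series shows the same for the resolvent of $K^{rT}$. Let $\cP$ be the Riesz projection of $K^{rT}$ for the second disc. Then $\|\cP-\cP_0\|=O(\gamma)$, so $\cP$ has rank $N$. It is real, commutes with $K$ and preserves constants. Integration over $|z|=\frac13$ gives $\|K^{krT}(\id-\cP)\|\le C3^{-k}$, whence $\|K^n(\id-\cP)\|\le C\e^{-c\beta n/T}$.

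Put $\Psi=\cP\Phi$. Since $\cN\Psi=\id+O(\gamma)$, the map $\Psi$ is an isomorphism onto the range of $\cP$. Define the real matrix $W$ by
\[
K\Psi=\Psi W\;.
\]
Its row sums equal $1$, but it may have negative entries. As $W^n=(\cN\Psi)^{-1}\cN K^n\Psi$,
\begin{equation}\label{eq:W}
\|W^n\|\le2\;,\qquad\|W^n-\id\|\le2n/t_\star\;.
\end{equation}
Let $\omega=2^{-9}\e^{-3A}$. By the exponential decay above, we can choose $a=\lceil CTA/\beta\rceil\ge2T$ such that
\begin{equation}\label{eq:slow}
\|K^n\Phi-\Psi W^n\|\le\frac{\omega a}{3n}\quad(n\ge a)\;,\qquad\text{and hence}\qquad\|G_{a+n}-G_aW^n\|\le\omega\quad(n\ge0)\;.
\end{equation}

\subsection{Positivity of the powers of $W$}

Put $b=a+T$, $R=\lceil32\e\beta^{-3}\rceil$ and $s=Rb\le CTA\beta^{-4}$. All times $t$ at which $G_t$ is used in this subsection are at most $CsA^2$. For large $C_0$, we may thus assume $\|G_t-\id\|\le\frac12$ for these times. By \eqref{eq:basic},
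\begin{equation}\label{eq:mono}
G_t\ge\beta G_uG_{t-u-T}\ge\tfrac\beta2G_u\qquad\text{whenever }u+T\le t\;.
\end{equation}

Write $G_a=\Delta+O$, where $\Delta$ is diagonal and $O$ is off-diagonal. Start the chain in $\nu_i$. Hypothesis (c) remains true for the kernel killed outside $D_i$, so the chain stays in $D_i$ up to time $s$ with probability at least $1-s/t_\star\ge\frac12$. We decompose according to the first $k$ for which it is outside $D_i$ at time $kb$. Using (a) at times $(k-1)b$ and $kb$, we obtain
\begin{equation}\label{eq:firstexit}
G_t\ge\frac{\beta^2}2\sum_{k=1}^ROG_{t-kb-T}\qquad(t\ge s+T)\;.
\end{equation}

We now look for a time window in which all terms of this sum are comparable. Let $\bar G_t$ be the entrywise maximum of $G_0,\dots,G_t$. For $t\ge2T$, the quantity $\sum_{i,j}\log\bar G_t(i,j)$ is nondecreasing and belongs to $[-N^2A,0]$. So there is $t_0\in\{3s,6s,\dots,3s\lceil N^2A\rceil\}$ with $\bar G_{t_0+3s}\le\e\,\bar G_{t_0}$. For $t\in[t_0+2s,t_0+3s]$ and $k\le R$, \eqref{eq:mono} yields
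\[
G_{t-kb-T}\ge\tfrac\beta2\bar G_{t_0}\ge\tfrac\beta{2\e}G_t\;.
\]
Thus \eqref{eq:firstexit} implies $OG_t\le\frac18G_t$. As the diagonal entries of $\Delta^{-1}$ lie in $[1,2]$,
\[
G_a^{-1}G_t=\sum_{k\ge0}(-\Delta^{-1}O)^k\Delta^{-1}G_t\ge\Bigl(1-\sum_{k\ge1}2^{k+1}8^{-k}\Bigr)G_t=\tfrac13G_t\;.
\]
By \eqref{eq:slow} and $G_t\ge\e^{-A}$, it follows that $W^{t-a}\ge\frac13G_t-2\omega\ge\frac14G_t$.

Put $n_1=t_0+2s-a$. We have shown that $W^n$ is stochastic, with entries at least $\frac14\e^{-A}$, for $n\in[n_1,n_1+s]$. Every integer not smaller than
\[
m=n_1\lceil n_1/s\rceil\le CTA^3\beta^{-4}
\]
is a sum of integers from this interval. Hence, by \eqref{eq:W}, $W$ is $m$-admissible for large $C_0$, and $W^n\ge\frac14\e^{-A}$ for all $n\ge m$. Moreover,
\begin{equation}\label{eq:Wm}
W^m\ge\tfrac12W^{n_1}\ge\tfrac18G_{n_1+a}\ge\tfrac\beta{16}G_a\;,\qquad
\tfrac12W^m\le G_aW^m\le2G_{a+m}\;.
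\end{equation}
In the first inequality we used that $W^{m-n_1}$ is a power of $W^{n_1}$, with diagonal entries at least $\frac12$.

\subsection{Removing the time dilution}

Define
\[
P=\id+\frac1m(W^m-\id)\;.
\]
This matrix is stochastic and $m$-admissible, and \eqref{eq:Wm} gives \eqref{eq:Pbounds}. We have $P^n=\E[W^\xi]$, where $\xi/m$ is binomial with parameters $n$ and $1/m$. In particular, $P^n\ge\frac18\e^{-A}$ for $n\ge m$.

Let $n\ge t_\star$ and $h=\lfloor n/(C_1A)\rfloor\ge m$. By the lower bounds on $W^n$ and $P^n$, Corollary~\ref{cor:diff} becomes
\begin{equation}\label{eq:smooth}
\bigl|(M-\id)^rM^{n'}\bigr|\le C(A/n)^rM^n\qquad\text{for }M\in\{W,P\},\ |n'-n|\le h,\ r=1,2\;.
\end{equation}
Consequently,
\[
\bigl|W^\xi-W^n-(\xi-n)(W-\id)W^n\bigr|\le C(\xi-n)^2(A/n)^2W^n+\one_{\{|\xi-n|>h\}}\;.
\]
For $|\xi-n|\le h$, this follows by summing second differences. For $|\xi-n|>h$, use $|W^\xi-W^n|\le1$, the case $r=1$ of \eqref{eq:smooth}, and $|\xi-n|A/n\ge c$.

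Now $\E[\xi]=n$ and $\operatorname{Var}\xi\le mn$. Since $n\ge cC_0mA^3$, Chernoff's bound gives, for large $C_0$,
\[
\fP\{|\xi-n|>h\}\le2\e^{-cn/(mA^2)}\le C\e^{-A}A^2m/n\;.
\]
Taking expectations, the linear term vanishes, and we find
\begin{equation}\label{eq:PW}
|P^n-W^n|\le C\frac{A^2m}n\,W^n\;.
\end{equation}

\subsection{Dependence on the initial law}

The row vector $v'=\mu\Psi W^a-v$ has sum zero and norm at most $\omega$. Since $W^m\ge\frac14\e^{-A}$, Doeblin's contraction gives
\[
\|v'W^{n-a}\|\le2\omega\bigl(1-\tfrac14\e^{-A}\bigr)^{\lfloor(n-a)/m\rfloor}\le C\omega\e^Am/n\;.
\]
With \eqref{eq:slow}, this shows $\|\mu K^n\Phi-vW^{n-a}\|\le C\e^{-A}m/n$. By \eqref{eq:smooth}, we also have $|W^{n-a}-W^n|\le C(Aa/n)W^n$. Since $v$ is a probability vector, \eqref{eq:PW} now yields
\begin{equation}\label{eq:muP}
|\mu K^n\Phi-vP^n|\le C\frac{A^2m}n\,vP^n\;,
\end{equation}
which implies \eqref{eq:abs1}.

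Suppose that $v_l\le\Lambda G_a(i,l)$ for $l\ne i$. By \eqref{eq:Pbounds}, $v_l\le\Gamma P_{il}$ with $\Gamma=16\Lambda m/\beta$. Therefore
\begin{align*}
\bigl|(vP^n)_j-P^n_{ij}\bigr|&\le\Gamma\sum_{l\ne i}P_{il}\bigl(P^n_{lj}+P^n_{ij}\bigr)\\
&=\Gamma\bigl(P^{n+1}_{ij}-P^n_{ij}+2q_iP^n_{ij}\bigr)\le\Gamma\Bigl(\frac{CA}n+2q_i\Bigr)P^n_{ij}\;,
\end{align*}
again by \eqref{eq:smooth}. Together with \eqref{eq:muP}, this proves \eqref{eq:abs2}, even with $CA^2m/\beta$ in place of $t_\star$.

Finally, $G_a^{-1}G_{a+m}$ has row sums $1$ and is within $2\omega$ of $W^m$ in norm. So $\widehat P$ is stochastic, and $|\widehat P-P|\le\frac12P$. The rows of $\widehat P-P$ have sum zero, whence
\[
\|\widehat P^n-P^n\|\le\sum_{k\ge0}\|(\widehat P-P)P^k\|\le\frac{2\omega}m\sum_{k\ge0}\bigl(1-\tfrac18\e^{-A}\bigr)^{\lfloor k/m\rfloor}=16\,\omega\e^A\;.
\]
Thus $|\widehat P^n_{ij}/P^n_{ij}-1|\le\frac14\e^{-A}\le mq_i$, and \eqref{eq:abs2} holds for $\widehat P$ as well. \qed

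\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:qsd} and~\ref{thm:real}}\label{sec:noise}

Fix a small $\eta>0$, and wells for which \eqref{eq:ldp} holds. We write $f\preceq g$ if $f\le\e^{C\eta/\sigma^2}g$ for small $\sigma$, with $C$ depending only on $N$. As $\eta$ is arbitrary, it suffices to prove the bounds involving $\eta$ in this sense. Put
\[
w_{ij}=\e^{-H(i,j)/\sigma^2}\;,\qquad A=\sigma^{-2}\bigl(1+\max_{i,j}H(i,j)\bigr)\;.
\]
The triangle inequality reads $w_{il}w_{lj}\le w_{ij}$.

\begin{lemma}\label{lem:short}
Uniformly in $x\in B_i$ and $1\le n\preceq1$,
\[
w_{ij}\preceq\fP^x\{Z_n\in B_j\}\le\fP^x\{Z_k\in B_j\text{ for some }k\le n\}\preceq w_{ij}\;.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ldp}, if $\eta$ is small, the trace process stays in its well for $n$ steps with probability at least $\frac12$. This settles the case $i=j$. For $i\ne j$, it gives the lower bound, by jumping to $B_j$ at the first step. If the process visits $B_j$, erasing loops from the sequence of visited wells leaves a path from $i$ to $j$ with fewer than $N$ jumps, made at increasing times. There are at most $(Nn)^N$ choices of the path and of the times. By the Markov property and \eqref{eq:ldp}, each has probability at most $\e^{N\eta/\sigma^2}w_{ij}$.
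\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:main}

We apply Theorem~\ref{thm:abstract} with $K=K^0$, $D_i=B_i$, $\nu_i=\pi_i$, $T=n_0$ and $\beta=\frac12$. Then $t_\star=O(n_0\sigma^{-12})$ is subexponential. Hypothesis (c) holds because $\|\pi_iK^0-\pi_i\|=2(1-\lambda_i)$ is exponentially small, by \eqref{eq:ldp}. Integrating Assumption POS against $\pi_i$ gives
\begin{equation}\label{eq:minor}
\mathring K_i^s(x,\cdot)\ge L^{-1}\lambda_i^s\pi_i\ge\tfrac12\pi_i\qquad(x\in B_i)
\end{equation}
for $s=n_0$, and then for all subexponential $s\ge n_0$. This proves (a), and (b) follows from Lemma~\ref{lem:short}.

Lemma~\ref{lem:short} and \eqref{eq:Pbounds} give $w_{ij}\preceq P_{ij}\preceq w_{ij}$, which is \eqref{eq:Pldp}. In particular $q_i\preceq\e^{-H_i/\sigma^2}$. For $\mu=\delta_x$ with $x\in B_i$, the lemma also allows us to take $\Lambda\preceq1$. So \eqref{eq:abs2} proves \eqref{eq:rel} for $n\ge t_\star$. For $n<t_\star$ we have $P^n_{ij}\ge\frac12P_{ij}$, so the ratio in \eqref{eq:rel} is $\preceq1$. This suffices, since $1\preceq1/n$.

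For $j\ne i$, \eqref{eq:add} follows from \eqref{eq:rel} and $P^n_{ij}\le\min\{1,nq_i\}$. Summing over $j\ne i$ gives the case $j=i$. For $\mu=\pi_i$ we can take $\Lambda=1$, and \eqref{eq:Pbounds} yields $mq_i\le4(a+m)(1-\lambda_i)$. This proves \eqref{eq:relqsd}. The same arguments apply to $\widehat P$. \qed

\begin{remark}\label{rem:source}
The functions $\cP\one_{B_j}$ form the basis $(\psi_j)$ of~\cite[Sect.~6.3]{Ber}. The transition matrix of the chain $(Y_n)$ in \eqref{eq:old} is therefore $W^{m(\sigma)}$. We have shown that it is stochastic for every $\theta>0$ and small $\sigma$. By \eqref{eq:PW} and \eqref{eq:rel}, it reproduces $\fP^x\{Z_{nm(\sigma)}\in B_j\}$ with relative error $\preceq(nm(\sigma))^{-1}+\e^{-H_i/\sigma^2}$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:qsd}}

We keep the choices of Section~\ref{ssec:main} and the notation of Section~\ref{sec:abstract}. Write $M=P^\star$ and $\eps_n=n^{-1}+\e^{-H_0/\sigma^2}$. The matrix $M$ is $1$-admissible, $M_{ll}=\lambda_l$, and $M^n\ge\e^{-A}$ for all $n\ge1$. For $n\preceq1$ the theorem follows from Lemma~\ref{lem:short}, as above. So we may assume $n\ge\e^{C'\eta/\sigma^2}$, where $C'=C'(N)$ is large enough to make all relative errors below exponentially small.

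Let $\widetilde G=\cN\Psi W^a$. By \eqref{eq:slow} and \eqref{eq:basic}, $0\le\Psi W^a\le2K^a\Phi$. Hence $\widetilde G$ is stochastic, $\|\widetilde G-\id\|\le\frac12$, and $\widetilde G_{lk}\preceq w_{lk}$. Define
\[
M'=\widetilde GW\widetilde G^{-1}\;,\qquad\Psi'=\Psi W^a\widetilde G^{-1}\;.
\]
Then $\cN\Psi'=\id$ and $\cN K\Psi'=M'$, and the spectrum of $M'$ lies in $\Sigma$. Write $\Psi'u=\sum_ku_k\psi'_k$, so that $\sum_k\psi'_k=1$. By the Cayley--Hamilton theorem, $\widetilde G^{-1}$ is a polynomial in $\widetilde G$ of degree less than $N$ with bounded coefficients. The triangle inequality and Lemma~\ref{lem:short} thus give
\[
|\psi'_k(y)|\preceq w_{lk}\preceq M_{lk}\qquad(y\in B_l)\;.
\]
The restriction of $\pi_iK$ to $B_i$ is $\lambda_i\pi_i$, and $\pi_i(\Psi'u)=u_i$. Therefore, for any vector $u$,
\begin{align*}
\bigl|((M'-M)u)_i\bigr|&=\Bigl|\sum_{l\ne i}\int_{B_l}\pi_iK(\dd y)\sum_{k\ne l}\psi'_k(y)(u_k-u_l)\Bigr|\\
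&\preceq\sum_{l\ne i}\sum_{k\ne l}M_{il}M_{lk}|u_k-u_l|\;.
\end{align*}
For any $h$, the identity $J(\id+h(\id-M))=\id$ implies
\[
\sum_{i\ne l}J_{i'i}M_{il}\le(h^{-1}+1-\lambda_l)J_{i'l}\;.
\]
Combining the last two bounds with \eqref{eq:forest}, we see that \eqref{eq:hyp} holds with $\eps\preceq h^{-1}+\e^{-H_0/\sigma^2}$. Lemma~\ref{lem:compare} at time $n-a$, followed by \eqref{eq:diff}, gives
\[
|(M')^{n-a}-M^n|\preceq\eps_nM^n\;.
\]

By \eqref{eq:slow}, $\|G_n-(M')^{n-a}\widetilde G\|\le\omega a/n$. It remains to remove the factor $\widetilde G$. Using \eqref{eq:diff} once more,
\begin{align*}
\bigl|(M^n\widetilde G)_{ij}-M^n_{ij}\bigr|&\preceq\sum_{l\ne j}\bigl(M^n_{il}M_{lj}+M^n_{ij}M_{jl}\bigr)\\
&=M^{n+1}_{ij}-M^n_{ij}+2(1-\lambda_j)M^n_{ij}\preceq\eps_nM^n_{ij}\;.
\end{align*}
Thus $|G_n-M^n|\preceq\eps_nM^n$. Finally, \eqref{eq:rel} and its integral against $\pi_i$ show that $|\fP^x\{Z_n\in B_j\}/G_n(i,j)-1|\preceq\eps_n$ for $x\in B_i$. \qed

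\subsection{Proof of Theorem~\ref{thm:real}}

Let $K$ be the kernel of the trace process on $E$, with the partition $(D_j\cap E)_j$. Note that \eqref{eq:cells} forces $B_j\subset D_j$. Put $T=2n_0+\lceil2g^2\rceil\lceil\sigma^{-3}\rceil$, which is subexponential, and $\gamma=\e^{-\kappa/\sigma^2}$.

We first construct the measures $\nu_i$. Let $Q$ be the restriction of $K_\sigma$ to $B_i\times B_i$. Then $Q\le K$ and $Q\le\mathring K_i$, and $Q^s(x,B_i)\ge1-s\gamma$ by \eqref{eq:stay}. In view of \eqref{eq:minor}, for $n_0\le s\le T$ and $x\in B_i$ we can write
\[
Q^s(x,\dd y)\ge\tfrac12\bigl(1-f_s(x,y)\bigr)\pi_i(\dd y)\;,\qquad0\le f_s\le1\;,\qquad\int f_s(x,y)\pi_i(\dd y)\le2s\gamma\;.
\]
The functions $f_s$ can be taken jointly measurable, as all kernels have densities. Put $\bar f(z)=\sum_{s=n_0}^T\int f_s(y,z)\pi_i(\dd y)$, so that $\pi_i(\bar f)\le2T^2\gamma$. Composing two of these bounds gives
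\[
Q^{n_0+s}(x,\dd z)\ge\tfrac14\bigl(1-2n_0\gamma-\bar f(z)\bigr)\pi_i(\dd z)\;.
\]
Let $\nu_i$ be $\pi_i$ conditioned on $\{\bar f\le\frac14\}$. Then $\|\nu_i-\pi_i\|\le16T^2\gamma$, and for small $\sigma$,
\begin{equation}\label{eq:nu}
K^s(x,\cdot)\ge\tfrac18\nu_i\qquad(x\in B_i,\ 2n_0\le s\le T)\;.
\end{equation}

Next we check the hypotheses of Theorem~\ref{thm:abstract}. From $y\in D_i\cap E$, the chain reaches $B_i$ by time $T-2n_0$ with probability at least $1/(2g)$, by \eqref{eq:cells} and Markov's inequality. So \eqref{eq:nu} gives (a) with $\beta=1/(16g)$, and $t_\star$ is subexponential. The measure $\pi_iQ$ has mass at least $1-\gamma$ and is dominated by both $\pi_i$ and $\pi_iK$. Hence $\|\nu_iK-\nu_i\|\le34T^2\gamma$, which gives (c).

For $x\in B_i$ and subexponential $n\ge1$, we have
\begin{equation}\label{eq:shortreal}
K^n(x,D_j)\preceq w_{ij}\;,\qquad\text{and}\qquad w_{ij}\preceq K^n(x,D_j)\quad\text{if }n\ge T\;.
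\end{equation}
For the upper bound, consider the first visit of the $K$-chain to $\cM$ at or after time $n$. It is one of the first $n$ returns to $\cM$. If the chain is in $D_j$ at time $n$, this visit is to $B_j$ with probability at least $1/g$, so Lemma~\ref{lem:short} applies. For the lower bound, Markov's inequality and the Markov property show that the $K$-chain returns to $\cM$ by time $T$, except with probability at most $2^{-\sigma^{-3}}$. By Lemma~\ref{lem:short}, the probability that this return is to $B_j$ is $\succeq w_{ij}$. The chain then stays in $B_j$ until time $n$ with probability at least $\frac12$.

The bounds \eqref{eq:shortreal} imply (b). The proof in Section~\ref{ssec:main} now gives \eqref{eq:Pldp}--\eqref{eq:add} for $K^n(x,D_j)$, with \eqref{eq:shortreal} in place of Lemma~\ref{lem:short}.

Finally, assume \eqref{eq:tight}. Let $\varpi$ be the invariant law of $P$. Since $P\ge\e^{-A}$, all entries of $P^n$ are at least $\e^{-A}$ for $n\ge1$. Put $n_2=\lceil\e^{2A}\rceil$. By Doeblin's contraction and \eqref{eq:abs1}, both $P^n_{ij}$ for $n\ge n_2$ and $\mu K^{n_2}(D_j)$ for any law $\mu$ on $E$ equal $\varpi_j(1+O(\e^{-A}))$.

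By \eqref{eq:tight}, the probability that $(X_k)$ leaves $E$ during a given time interval of length $n_2$ is at most $\e^{-2A}$ for small $\sigma$. For $n\le n_2$, this shows that $|\fP^x\{X_n\in D_j\}-K^n(x,D_j)|\le\e^{-2A}$. For $n>n_2$, it shows that $\fP^x\{X_n\in D_j\}=\mu K^{n_2}(D_j)+O(\e^{-2A})$, where $\mu$ is the law of $X_{n-n_2}$ conditioned on $E$. In both cases the additional relative error is $O(\e^{-A})$, which is smaller than $\e^{-H_i/\sigma^2}$. \qed

\appendix

\section{Proof of Proposition~\ref{prop:optimal}}\label{app}

We use \eqref{eq:ldp} with $\eta'=\eta/5$ in place of $\eta$. Let $k(x,y)$ be the Gaussian density of $K_\sigma$. Since $\Pi$ is odd, $K_\sigma$ maps odd functions to odd functions. It acts on their restrictions to $(0,\infty)$ through the positive kernel
\[
k^-(x,y)=k(x,y)-k(x,-y)=k(x,y)\bigl(1-\e^{-2y\Pi(x)/\sigma^2}\bigr)\;,\qquad x,y>0\;.
\]
The set $\cM$ is symmetric. Hence $K^0=\sum_{r\ge0}(K_\sigma\one_{\cM^c})^rK_\sigma\one_\cM$ acts on odd functions through a positive kernel $K^-$, given by the same series with $k^-$ in place of $k$. It follows that
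\[
u_n(x)=\fP^x\{Z_n\in\cM_+\}-\fP^x\{Z_n\in-\cM_+\}
\]
is odd, and nonnegative for $x>0$. For $n\le\e^{(H'-\eta)/\sigma^2}$, \eqref{eq:ldp} gives $u_{n-1}\ge\frac12$ on $\cM_+$. Therefore $u_n(x)\ge\frac12K^-(x,\cM_+)$ for all positive $x\in\cM$.

Choose a path from $0$ to another stable fixed point with cost at most $H_i+\eta'$, where $I(x,y)=\frac12(y-\Pi(x))^2$. Replacing each point by its absolute value does not increase the cost. After a small perturbation, all points are positive and off $\partial\cM$, and the cost is at most $H_i+2\eta'$. Keep the part of the path ending at its first visit to $\cM_+$ and starting at its last preceding visit to $B_i$. This part starts at some $x\in B_i$ with $x>0$, has its intermediate points in $(0,\infty)\setminus\cM$, and ends in the interior of $\cM_+$. For small $\sigma$, we have $k^-\ge\frac12k$ near it. Integrating over small neighbourhoods of its points gives
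\begin{equation}\label{eq:gap}
\fP^x\{Z_n\in\cM_+\}-\fP^{-x}\{Z_n\in\cM_+\}=u_n(x)\ge\e^{-(H_i+3\eta')/\sigma^2}\;.
\end{equation}
Since both $x$ and $-x$ lie in $B_i$, this proves the additive lower bound.

Let $\eps$ be the maximal relative error in the statement. We may assume $\eps\le\frac12$. With $\bar p=\sum_{B_j\subset\cM_+}p_j$, we get from \eqref{eq:ldp}
\[
u_n(x)\le2\eps\bar p\le4\eps\,\fP^x\{Z_n\in\cM_+\}\le4\eps\min\bigl\{1,Nn\,\e^{-(H_i-\eta')/\sigma^2}\bigr\}\;.
\]
Comparison with \eqref{eq:gap} yields $\eps\ge(8N)^{-1}\e^{-4\eta'/\sigma^2}(n^{-1}+\e^{-H_i/\sigma^2})$, which implies the claim for small $\sigma$. \qed

\end{document}
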